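\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Monochromatic Components in Gallai Colorings of Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A coloring of the complete $r$-uniform hypergraph is a {\em Gallai coloring} if every set of $r+1$ vertices contains two edges of the same color. Gy\'arf\'as and Lehel asked for the size $f_r(n)$ of the largest monochromatic component guaranteed in such a coloring on $n$ vertices. We solve this problem asymptotically for large uniformity, showing that $f_r(n) = (1+o(1))(r + 2n/r)$ as $r \to \infty$, uniformly in $n$. We also determine $f_r(n)$ up to a factor of 2 for every $r$, and improve the bound $f_3(n) \leq \lceil 4n/5 \rceil$ of Chua, Gy\'arf\'as and Hossain.
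\end{abstract}

\section{Introduction}

Edge-colorings of complete graphs with no rainbow triangle are a classical subject in Ramsey theory, going back to Gallai's work \cite{Gallai} on comparability graphs. Although such a coloring may use many colors, it behaves in several respects like a 2-coloring. Most notably, one of its color classes is connected and spanning (see \cite{GS}). This generalizes the fact that a graph or its complement is connected. We refer the reader to \cite{FMO,Gyarfas} for surveys on these colorings and on monochromatic components.

For hypergraphs, the role of the triangle is played by the simplex, i.e., by the $r+1$ edges contained in a set of $r+1$ vertices.

\begin{definition}
Let $n > r \geq 2$. A coloring of $\binom{[n]}{r}$, with any number of colors, is a {\em Gallai coloring} if every $(r+1)$-set contains two $r$-sets of the same color. A {\em monochromatic component} is a connected component of the hypergraph formed by one color class. Let $f_r(n)$ be the largest integer such that every Gallai coloring of $\binom{[n]}{r}$ has a monochromatic component with at least $f_r(n)$ vertices.
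\end{definition}

Thus $f_2(n) = n$. Gy\'arf\'as and Lehel observed that a spanning component need not exist in higher uniformity, and posed the problem of determining $f_r(n)$; see \cite{CGH}. Chua, Gy\'arf\'as and Hossain \cite{CGH} studied the case $r=3$ and proved that
$$
\left\lceil \frac{n+3}{2} \right\rceil \leq f_3(n) \leq \left\lceil \frac{4n}{5} \right\rceil.
$$
Their lower bound extends to all $r$ by double counting. Call a pair $(T,v)$, where $T$ is an $r$-set and $v \notin T$, {\em good} if some other $r$-subset of $T \cup \{v\}$ has the color of $T$. In this case $v$ lies in the monochromatic component containing the edge $T$. Every $(r+1)$-set gives at least two good pairs, so some $T$ is in at least $2\binom{n}{r+1}/\binom{n}{r}$ of them. Hence,
\begin{equation}\label{eq:lower}
f_r(n) \geq r + \frac{2(n-r)}{r+1}.
\end{equation}
For $r=2$, this bound misses the truth by a factor of about $\frac32$. For large $r$, we are not aware of any earlier construction in which all components contain a vanishing fraction of the vertices. Our main result is that \eqref{eq:lower} is asymptotically tight.

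\begin{theorem}\label{thm:main}
For all $n > r$, we have
$$
f_r(n) = (1+o(1))\left( r + \frac{2n}{r} \right),
$$
where the $o(1)$ term tends to $0$ as $r \to \infty$, uniformly in $n$.
\end{theorem}

\noindent
A simpler construction shows that \eqref{eq:lower} is tight up to a factor of 2 in every uniformity.

\begin{theorem}\label{thm:all r}
For all $n > r \geq 2$, we have $f_r(n) \leq r + 2\lceil n/t \rceil$, where $t = \lceil \frac{r+1}{2} \rceil$.
\end{theorem}

For example, $f_4(n) \leq \frac{2n}{3} + O(1)$ and $f_6(n) \leq \frac{n}{2} + O(1)$. Theorem \ref{thm:all r} gives nothing for $r=3$, and there we use a different construction to show that $f_3(n) \leq \frac{7n}{9} + O(1)$ (Proposition \ref{prop:triples}). We do not determine the limit of $f_r(n)/n$ for any fixed $r \geq 3$.

To come close to \eqref{eq:lower}, a coloring must have very few repeated colors in a typical simplex, and yet have a repeated color in every simplex. We achieve this by dividing the task among many disjoint parts of the vertex set. Each part handles only a small fraction of the simplices, and accordingly contributes only few vertices to each color class. The following definition describes what a single part has to do.

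\begin{definition}\label{def:system}
Let $I$ be a finite set, $h \geq 2$ and $k \geq 1$. An {\em $(h,k)$-system} on $I$ consists of a labeling $\sigma : \binom{I}{h} \to \Z_k$ and of colorings $\chi_g$ of $\binom{I}{h-1}$, one for each $g \in \Z_k$, such that every $S \in \binom{I}{h}$ has two $(h-1)$-subsets of the same color under $\chi_{\sigma(S)}$. The system has {\em width at most $w$} if every color class of every $\chi_g$ covers at most $h-1+w$ vertices.
\end{definition}

In particular, an $(r+1,1)$-system is just a Gallai coloring. We need two constructions of such systems. The first works for all parameters, and its case $h=r+1$, $k=1$ is Theorem \ref{thm:all r}. The second requires $k$ to be large, but has the constant that we are aiming for.

\begin{theorem}\label{thm:rough}
Let $h \geq 2$, $k \geq 1$ and $t = \lceil h/2 \rceil$. Every finite set $I$ has an $(h,k)$-system of width at most $4\lceil \frac{|I|}{tk} \rceil$. For $k=1$, it has one of width at most $2\lceil \frac{|I|}{t} \rceil$.
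\end{theorem}

\begin{theorem}\label{thm:sharp}
For all integers $p \geq 3$ and $h \geq 2$ there is $k_0(p,h)$ such that for $k \geq k_0(p,h)$, every finite set $I$ has an $(h,k)$-system of width at most $\left(2 + \frac{6}{p}\right)\frac{|I|}{hk} + p$.
\end{theorem}

The systems are combined using the well-known strategy for the hat-guessing game (see, e.g., \cite{BHKL}), in which every player assumes a different value for the sum of all hats, so that one player is certain to be right. Here the players are the parts of the vertex set, and the hats are the labels $\sigma(S)$. Modular sums have long been used in a similar way to construct codes \cite{GrahamSloane} and Tur\'an systems \cite{FranklRodl}. The main difficulty in our setting is that the vertices which vary within a color class must not influence the guesses. We arrange this by cutting each part at a median vertex, and letting parity decide which side is allowed to vary.

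Section \ref{sec:local} contains the proofs of Theorems \ref{thm:rough} and \ref{thm:sharp}, and Section \ref{sec:main} the proof of Theorem \ref{thm:main}. In Section \ref{sec:concluding} we treat triples and state some open problems. We write $X+x$ and $X-x$ for $X \cup \{x\}$ and $X \setminus \{x\}$. All ground sets are taken to be linearly ordered.

\section{Local Constructions}\label{sec:local}

We start with Theorem \ref{thm:rough}. If $I$ is split into $\lceil h/2 \rceil$ classes, then every $h$-set has two elements in the same class. The next lemma selects such a class in a balanced way. Let $\Omega_d$ be the set of vectors of $t$ non-negative integers with sum $d$, and let $e_1,\dots,e_t$ be the standard basis vectors.

\begin{lemma}\label{lem:Hall}
Let $h \geq 2$ and $t = \lceil h/2 \rceil$. One can assign to each $b \in \Omega_h$ an index $i(b) \in [t]$ with $b_{i(b)} \geq 2$, such that each $a \in \Omega_{h-1}$ equals $b - e_{i(b)}$ for at most two vectors $b$.
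\end{lemma}

\begin{proof}
For $b \in \Omega_h$, let $D(b) = \sum_i \max(b_i - 1,0)$, so that $D(b) \geq h-t \geq \frac{h-1}{2}$. Form a bipartite graph between $\Omega_h$ and $\Omega_{h-1}$ by joining $b$ to $b - e_i$ whenever $b_i \geq 2$, and give this edge the weight $(b_i-1)/D(b)$. The total weight at each $b \in \Omega_h$ is $1$, while the total weight at each $a \in \Omega_{h-1}$ is
$$
\sum_{i=1}^t \frac{a_i}{D(a+e_i)} \leq \frac{h-1}{(h-1)/2} = 2.
$$
So every $\mathcal{B} \subseteq \Omega_h$ has at least $|\mathcal{B}|/2$ neighbors. Now duplicate each vertex of $\Omega_{h-1}$ and apply Hall's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Partition $I$ into (possibly empty) blocks $I_{i,u}$, where $i \in [t]$ and $u \in \Z_k$, each of size at most $\lceil \frac{|I|}{tk} \rceil$. Put $I_i = \bigcup_u I_{i,u}$, and write $u(x) = u$ for $x \in I_{i,u}$. The {\em vector} of a set $X \subseteq I$ is $(|X \cap I_1|,\dots,|X \cap I_t|)$. Take $i(\cdot)$ from Lemma \ref{lem:Hall}. For $a \in \Omega_{h-1}$, let $E(a)$ be the set of all $j \in [t]$ with $i(a+e_j) = j$. Then $|E(a)| \leq 2$, and $a_j \geq 1$ for all $j \in E(a)$.

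Given an $h$-set $S$ with vector $b$, let $x,y$ be the two largest elements of $S \cap I_{i(b)}$, and set $\sigma(S) = u(x)+u(y)$. Given an $(h-1)$-set $T$ with vector $a$, let $y_j$ be the largest element of $T \cap I_j$ for $j \in E(a)$. The color $\chi_g(T)$ records the vector $a$, the set $T \setminus \{y_j : j \in E(a)\}$, and, for each $j \in E(a)$, the set $\{u(y_j), g-u(y_j)\}$.

Let $S,b,x,y$ be as above and let $g = \sigma(S)$. The sets $S-x$ and $S-y$ have the same vector $a = b - e_{i(b)}$, and $i(b) \in E(a)$. Their largest elements in $I_{i(b)}$ are $y$ and $x$, respectively, and otherwise the two sets coincide. For the index $i(b)$, both record the set $\{u(x),u(y)\}$. Hence $\chi_g(S-x) = \chi_g(S-y)$. Finally, each color class is contained in the union of at most $h-1$ recorded vertices and at most four blocks. If $k=1$, then two blocks suffice.
\end{proof}

For Theorem \ref{thm:sharp}, we use a form of the R\"odl nibble \cite{Rodl} due to Ehard, Glock and Joos. For a function $\omega : E(\mathcal{H}) \to \mathbb{R}_{\geq 0}$ and a set $F$ of edges, write $\omega(F) = \sum_{e \in F} \omega(e)$.

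\begin{theorem}[\cite{EGJ}]\label{thm:EGJ}
For all $\delta \in (0,1)$ and $s \geq 2$ there are $\eta > 0$ and $\Delta_0$ such that the following holds for all $\Delta \geq \Delta_0$. Let $\mathcal{H}$ be an $s$-uniform hypergraph with at most $\exp(\Delta^{\eta^2})$ edges, in which every vertex is in at most $\Delta$ edges and every two vertices are together in at most $\Delta^{1-\delta}$ edges. Let $\mathcal{W}$ be a set of at most $\exp(\Delta^{\eta^2})$ functions $\omega : E(\mathcal{H}) \to \mathbb{R}_{\geq 0}$, each satisfying $\omega(E(\mathcal{H})) \geq \Delta^{1+\delta} \max_e \omega(e)$. Then $\mathcal{H}$ has a matching $\mathcal{M}$ with $\omega(\mathcal{M}) = (1 \pm \Delta^{-\eta})\,\omega(E(\mathcal{H}))/\Delta$ for all $\omega \in \mathcal{W}$.
\end{theorem}

Fix $h \geq 2$. A {\em star} in $[M]$ is a pair $(A,P)$ of disjoint subsets of $[M]$ with $|A| = h-2$. Its {\em members} are the $(h-1)$-sets $A+x$ for $x \in P$, and it {\em covers} the $h$-sets $A+x+y$ for distinct $x,y \in P$. A {\em layer} is a family of stars, no two of which have a common member.

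\begin{lemma}\label{lem:layers}
Fix $p \geq 3$ and $h \geq 2$, let $\ell \to \infty$, and put $M = \lceil \ell h(p-1)/2 \rceil$. Then there are $\ell + o(\ell)$ layers, consisting of stars with at most $p$ members, which together cover all $h$-subsets of $[M]$.
\end{lemma}

\begin{proof}
Define a hypergraph $\mathcal{H}$ whose vertices are the $h$-subsets of $[M]$ and the pairs $(T,g) \in \binom{[M]}{h-1} \times [\ell]$. For each star $(A,P)$ with $|P| = p$ and each $g \in [\ell]$, add an edge consisting of the $\binom{p}{2}$ sets covered by the star and the $p$ pairs $(A+x,g)$, $x \in P$. Each $h$-set has degree
$$
\Delta := \ell \binom{h}{2} \binom{M-h}{p-2} = \Theta(M^{p-1}),
$$
and each pair $(T,g)$ has degree
$$
(h-1)\binom{M-h+1}{p-1} = (h-1) \cdot \frac{M-h+1}{p-1} \binom{M-h}{p-2} \leq \Delta.
$$
Any two vertices of an edge determine either $h+1$ of the $h+p-2$ elements of $A \cup P$, or $h$ of these elements together with $g$. So all codegrees are $O(M^{p-2})$, which is at most $\Delta^{1-1/p}$ for large $\ell$.

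For $T \in \binom{[M]}{h-1}$ and $e \in E(\mathcal{H})$, let $\omega_T(e)$ be the number of $h$-sets in $e$ which contain $T$. Then $\omega_T(e) \leq \binom{p}{2}$ and $\omega_T(E(\mathcal{H})) = (M-h+1)\Delta \geq \binom{p}{2}\Delta^{1+1/p}$. The number of edges and the number of functions $\omega_T$ are polynomial in $\Delta$, so Theorem \ref{thm:EGJ} applies with $\delta = 1/p$. We obtain a matching $\mathcal{M}$ with $\omega_T(\mathcal{M}) \geq M - o(M)$ for every $T$. For each $g$, the stars appearing in $\mathcal{M}$ with index $g$ form a layer. Every $(h-1)$-set is contained in only $o(M)$ of the $h$-sets left uncovered by these $\ell$ layers.

For each uncovered $h$-set, join two of its $(h-1)$-subsets by an edge. The resulting graph on $\binom{[M]}{h-1}$ has maximum degree $o(M)$, so its edges can be split greedily into $o(M) = o(\ell)$ matchings. Each edge is a star with two members, and each matching is a layer. These layers cover the remaining $h$-sets.
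\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Lemma \ref{lem:layers} with $\ell = \lceil \frac{p}{p+1}k \rceil$. If $k$ is large, then it gives at most $k-(h-1)$ layers. Partition $I$ into (possibly empty) intervals $I_1,\dots,I_M$ of size at most $\lceil |I|/M \rceil$. If $X \subseteq I$ meets each interval at most once, then its {\em type} is $\{i : X \cap I_i \neq \emptyset\}$.

Assign a different label $g \in \Z_k$ to each layer, and define $\chi_g$ as follows. If $T \in \binom{I}{h-1}$ has a type which is a member of a star $(A,P)$ of the layer, then $\chi_g(T)$ records this star and the set $T \cap \bigcup_{i \in A} I_i$. Every other $T$ receives a color of its own. If an $h$-set $S$ has a type, then this type is of the form $A+i+j$ with $i,j \in P$, for some star $(A,P)$ in some layer. Let $\sigma(S)$ be the label of this layer. Deleting from $S$ its element in $I_i$, or its element in $I_j$, gives two sets of the same color.

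Next, assign a new label $g$ to each $d \in [h-1]$. Here $\chi_g(T)$ records the interval $I_i$ containing the $d$-th smallest element of $T$, and the set $T \setminus I_i$. If an $h$-set $S$ has no type, then for some $d$, its $d$-th and $(d+1)$-st elements lie in the same interval. Let $\sigma(S)$ be the label of $d$. Again, deleting either of these two elements gives the same color.

For any remaining label $g$, let $\chi_g$ be injective. This defines an $(h,k)$-system. Since $M \geq \frac{p(p-1)}{2(p+1)}hk$, its width is at most
$$
p \left\lceil \frac{|I|}{M} \right\rceil \leq \frac{2(p+1)}{p-1} \cdot \frac{|I|}{hk} + p \leq \left( 2 + \frac{6}{p} \right)\frac{|I|}{hk} + p. \qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $V_1,\dots,V_q$ be a partition of the vertex set. For a vertex set $X$ and $j \in [q]$, we define two disjoint subsets $W_j(X), F_j(X)$ of $V_j$. The label of $X$ in the part $V_j$ will be read from $W_j(X)$, while the elements of $X$ in $F_j(X)$ will be free to vary.

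Let $c = |X \cap V_j|$ and put $h_j(X) = \lfloor c/2 \rfloor$. If $c=0$, set $W_j(X) = F_j(X) = \emptyset$. Otherwise, the {\em pivot} is the $(h_j(X)+1)$-st smallest element of $X \cap V_j$. Let $V^-$ and $V^+$ be the sets of all elements of $V_j$ which are smaller and larger than the pivot, respectively, and set
$$
\big(W_j(X), F_j(X)\big) =
\begin{cases}
(V^-,V^+) & \text{if $c$ is even,} \\
(V^+,V^-) & \text{if $c$ is odd.}
\end{cases}
$$
In both cases, $|X \cap W_j(X)| = h_j(X)$.

\begin{lemma}\label{lem:windows}
Let $X$ be a vertex set and $j \in [q]$.
\begin{enumerate}
\item[(a)] If $x \in X \cap W_j(X)$, then $F_j(X-x) = W_j(X)$ and $W_j(X-x) = F_j(X)$.
\item[(b)] If $x \in F_j(X) \setminus X$, then $W_j(X+x) = F_j(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both statements the parity of $c = |X \cap V_j|$ changes, so it is enough to check that the pivot stays the same. Put $h = h_j(X)$. The numbers of elements of $X \cap V_j$ below and above the pivot are $(h,h-1)$ if $c$ is even, and $(h,h)$ if $c$ is odd. In (a) these become $(h-1,h-1)$ and $(h,h-1)$, respectively. In (b) they become $(h,h)$ and $(h+1,h)$. In each case the old pivot is the pivot of the new set.
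\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows from \eqref{eq:lower}. For the upper bound, fix an integer $p \geq 10$, put $\eps = 1/p$, and let $r$ be sufficiently large in terms of $p$. We will construct a Gallai coloring in which every color class covers at most $(1+O(\eps))(r+2n/r)$ vertices. The constants in $O(\eps)$ are absolute. Set
$$
q = \lfloor r/p^2 \rfloor, \qquad R = (1-3\eps)r/2.
$$
Deleting vertices preserves the Gallai property and does not enlarge color classes. So, after increasing $n$ by less than $q$, we may assume that $n = qm$ for an integer $m$. Partition $[n]$ into sets $V_1,\dots,V_q$ of size $m$. For a vertex set $X$, put
$$
a_j(X) = \frac{|W_j(X)|}{m} + \eps, \qquad a(X) = \frac{1}{q}\sum_{j=1}^q a_j(X).
$$
Let $\theta : \mathbb{R} \to [0,1]$ be equal to $1$ on $(-\infty,\frac12]$, equal to $0$ on $[\frac12+\eps,\infty)$, and linear in between.

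We first decide how large a share of the task each part receives. Let $B$ be an $(r+1)$-set, and abbreviate $h_j = h_j(B)$, $a_j = a_j(B)$ and $a = a(B)$. Call an index $j$ {\em light} (for $B$) if $2 \leq h_j \leq p^4$, {\em heavy} if $h_j > p^4$, and {\em active} if it is light or heavy. For active $j$, define
$$
w_j(B) =
\begin{cases}
\displaystyle \theta(a) \cdot \frac{q a\, h_j^2}{a_j R^2} + (1-\theta(a)) \cdot \frac{h_j}{R} & \text{if $j$ is light,} \\[3mm]
\displaystyle \frac{h_j}{\eps r} & \text{if $j$ is heavy,}
\end{cases}
$$
and $k_j(B) = \max\{1,\lfloor 1/w_j(B) \rfloor\}$. Then $\min\{1,w_j(B)\} \leq 1/k_j(B) \leq 2w_j(B)$. If $j$ is light, then $w_j(B) = O_p(1/r)$, because $a_j \geq \eps$. Hence, as $r$ is large, every light $j$ satisfies
\begin{equation}\label{eq:light}
k_j(B) \geq k_0(p,h_j) \qquad \text{and} \qquad 1/k_j(B) \leq (1+\eps)w_j(B).
\end{equation}

\begin{claim}\label{claim:weights}
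For every $(r+1)$-set $B$, we have $\sum_{j \text{ active}} 1/k_j(B) \geq 1$.
\end{claim}

\begin{proof}
It suffices to show that $\sum_j w_j(B) \geq 1$. This is clear if $\sum_{j \text{ heavy}} h_j \geq \eps r$, so assume otherwise. We have $|B \cap V_j| \leq 2h_j+1$ for active $j$, and $|B \cap V_j| \leq 3$ for all other $j$. As $3q \leq \eps r$, it follows that
$$
\sum_{j \text{ light}} h_j \geq \frac{r-3q}{2} - \eps r \geq R.
$$
By the Cauchy--Schwarz inequality, $\sum_{j \text{ light}} h_j^2/a_j \geq R^2/(qa)$. So the light indices have total weight at least $\theta(a) + (1-\theta(a)) = 1$.
\end{proof}

The {\em profile} of $B$ is the sequence of pairs $(h_j(B),W_j(B))$, $j \in [q]$. It determines the active indices and the numbers $k_j = k_j(B)$. For each profile, fix the following objects.
\begin{itemize}
\item For each active $j$, an $(h_j,k_j)$-system on $W_j(B)$. We take it from Theorem \ref{thm:sharp} if $j$ is light, which is allowed by \eqref{eq:light}, and from Theorem \ref{thm:rough} if $j$ is heavy.
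\item For each active $j$, a half-open arc $\Lambda_j \subseteq \mathbb{R}/\Z$ of length $1/k_j$, such that these arcs cover $\mathbb{R}/\Z$. This is possible by Claim \ref{claim:weights}.
\end{itemize}
Let $\sigma_j(B) \in \Z_{k_j}$ be the label of $B \cap W_j(B)$ in the $j$-th system. The {\em guess} $g_j(B)$ is the unique $g \in \Z_{k_j}$ such that
$$
\frac{g}{k_j} + \sum_{i \text{ active},\ i \neq j} \frac{\sigma_i(B)}{k_i} \in \Lambda_j.
$$
It depends only on the profile and on the sets $B \cap W_i(B)$ with $i \neq j$. The full sum $\sum_i \sigma_i(B)/k_i$ lies in one of the arcs, and therefore
\begin{equation}\label{eq:guess}
g_j(B) = \sigma_j(B) \quad \text{for at least one active } j.
\end{equation}

We can now define the coloring. For an $r$-set $T$, let $J(T)$ be the set of all $j$ with $|T \cap V_j| \geq 3$ and $F_j(T) \not\subseteq T$. For $j \in J(T)$, pick any $v \in F_j(T) \setminus T$ and let $B_j = T+v$. Then $j$ is active for $B_j$, and $W_j(B_j) = F_j(T)$ by Lemma \ref{lem:windows}(b). It follows that the profile of $B_j$ and the guess $g = g_j(B_j)$ do not depend on the choice of $v$. Let $\mathcal{C}_j(T)$ be the color class of $T \cap F_j(T)$ under the coloring $\chi_g$ of the $j$-th system of this profile. Thus $\mathcal{C}_j(T)$ is a family of $(h_j(B_j)-1)$-subsets of $F_j(T)$. The color of $T$ is
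$$
\Big( J(T),\ \ T \setminus \bigcup_{j \in J(T)} F_j(T),\ \ \big(\mathcal{C}_j(T)\big)_{j \in J(T)} \Big).
$$

\begin{claim}\label{claim:Gallai}
This is a Gallai coloring.
\end{claim}

\begin{proof}
Let $B$ be an $(r+1)$-set, take $j$ as in \eqref{eq:guess}, and put $S = B \cap W_j(B)$ and $g = g_j(B) = \sigma_j(B)$. By Definition \ref{def:system}, there are distinct $x,y \in S$ with $\chi_g(S-x) = \chi_g(S-y)$ in the $j$-th system. We show that $T = B-x$ and $T' = B-y$ have the same color.

By Lemma \ref{lem:windows}(a), we have $F_j(T) = F_j(T') = W_j(B)$ and $W_j(T) = W_j(T') = F_j(B)$. The sets $T$ and $T'$ agree outside $W_j(B)$. Hence $F_i(T) = F_i(T')$ for all $i$, and $j \in J(T) = J(T')$. So the first two entries of the colors coincide. For the index $j$, we may take $B_j = B$ for both $T$ and $T'$, which gives $\mathcal{C}_j(T) = \mathcal{C}_j(T')$.

Now let $i \in J(T) \setminus \{j\}$ and $v \in F_i(T) \setminus T$. The sets $T+v$ and $T'+v$ have the same profile. They differ only in $x$ and $y$, and these two vertices lie in $V_j$ but outside $W_j(T+v) = F_j(B)$. So $T+v$ and $T'+v$ have the same labels, and hence the same guesses. As $T \cap F_i(T) = T' \cap F_i(T')$, we get $\mathcal{C}_i(T) = \mathcal{C}_i(T')$.
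\end{proof}

\begin{claim}\label{claim:size}
Every color class covers at most $(1+\eps)r + (2+O(\eps))n/r$ vertices.
\end{claim}

\begin{proof}
Fix an $r$-set $T$. For $j \in J(T)$, write $F_j = F_j(T)$, $h_j = h_j(B_j)$, $w_j = w_j(B_j)$ and $k_j = k_j(B_j)$, and call $j$ light or heavy according to its status for $B_j$. Every $r$-set with the color of $T$ is the union of $T \setminus \bigcup_{j \in J(T)} F_j$ and of one set from each family $\mathcal{C}_j(T)$. Since $|T \cap F_j| = h_j-1$, the number of vertices covered by this color is at most $r$ plus the sum of the widths of the systems involved.

For heavy $j$, the width is at most
$$
\frac{8m}{h_jk_j} + 4 \leq \frac{16m}{\eps r} + p.
$$
Each heavy $j$ satisfies $|T \cap V_j| > 2p^4$, so there are at most $r/(2p^4) \leq \eps^2 q$ such indices. For light $j$, Theorem \ref{thm:sharp} and \eqref{eq:light} show that the width is at most $(2+O(\eps))|F_j|w_j/h_j + p$. Using $pq \leq \eps r$, we see that the sum of all widths is at most
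\begin{equation}\label{eq:widths}
\eps r + \frac{16\eps n}{r} + (2+O(\eps)) \sum_{j \text{ light}} \frac{|F_j|w_j}{h_j}.
\end{equation}

It remains to bound the last sum. Put $\alpha = a(T)$ and $\beta = \theta(\alpha)$. The sets $B_j$ and $T$ differ only in $V_j$, so $|a(B_j) - \alpha| \leq 1/q$. As $\theta$ is $p$-Lipschitz and $r$ is large, we get
$$
\theta(a(B_j))\,a(B_j) \leq \beta\alpha + \eps \qquad \text{and} \qquad 1-\theta(a(B_j)) \leq 1-\beta+\eps.
$$
Also, $|F_j| = |W_j(B_j)| \leq a_j(B_j)\,m$. Hence, for light $j$,
$$
\frac{|F_j|w_j}{h_j} \leq (\beta\alpha+\eps) \cdot \frac{n h_j}{R^2} + (1-\beta+\eps) \cdot \frac{|F_j|}{R}.
$$
Now $\sum_j h_j \leq (r+q)/2 \leq (1+O(\eps))R$. Moreover, $F_j$ is disjoint from $W_j(T)$, so
$$
\sum_{j \in J(T)} |F_j| \leq n - \sum_{j=1}^q |W_j(T)| = (1+\eps-\alpha)n.
$$
Altogether,
$$
\sum_{j \text{ light}} \frac{|F_j|w_j}{h_j} \leq \big( \beta\alpha + (1-\beta)(1-\alpha) + O(\eps) \big) \frac{n}{R}.
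$$
By the choice of $\theta$, we have $\alpha < \frac12+\eps$ if $\beta > 0$, and $1-\alpha < \frac12$ if $\beta < 1$. So the right-hand side is at most $(\frac12+O(\eps))n/R \leq (1+O(\eps))n/r$. Substituting this into \eqref{eq:widths} proves the claim.
\end{proof}

Every monochromatic component is contained in the set of vertices covered by its color. So Claims \ref{claim:Gallai} and \ref{claim:size} give $f_r(n) \leq (1+O(\eps))(r+2n/r)$. Our requirements on $r$ depend only on $p$, and $p$ is arbitrary. This proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Gallai colorings can be blown up. Replace each vertex by a set of vertices, and let an $r$-set meeting $r$ different sets inherit its color. Give every other $r$-set a new color, which records the sizes of its intersections with the sets. The result is a Gallai coloring, because deleting either of two vertices from the same set leaves the same color. Starting with an optimal coloring of $\binom{[m]}{r}$ in which different components have different colors, we get $f_r(n) \leq f_r(m)\lceil n/m \rceil$. Hence the limit $c_r = \lim_{n \to \infty} f_r(n)/n$ exists. We have shown that
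$$
\frac{2}{r+1} \leq c_r \leq \frac{4}{r+1} \qquad \text{and} \qquad c_r = \frac{2+o(1)}{r}.
$$

\begin{problem}
Is $c_r > \frac{2}{r+1}$ for every $r$? If so, what is the order of magnitude of the difference?
\end{problem}

For triples, the results of \cite{CGH} give $\frac12 \leq c_3 \leq \frac45$. We end by showing that the upper bound is not tight.

\begin{proposition}\label{prop:triples}
For every odd $N \geq 1$, we have $f_3\left(\frac{9N+1}{2}\right) \leq \frac{7N+1}{2}$. Consequently, $f_3(n) \leq \frac{7n}{9} + O(1)$.
\end{proposition}

\begin{proof}
Let $X$ be a copy of $\Z_N$, and write $x \to y$ if $y-x \in \{1,\dots,\frac{N-1}{2}\}$. Split $X$ into three (possibly empty) cyclic intervals $X_1,X_2,X_3$ of size at most $\frac{N+1}{2}$. Each $X_i$ then induces a transitive tournament. Add four new vertices $1,2,3,z$, and read the indices $1,2,3$ modulo 3. We color the triples with colors $H_1,H_2,H_3,L_z$ and $L_x$ for $x \in X$, as follows.
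\begin{itemize}
\item The triples $123$ and $12z$ get $L_z$, the triple $13z$ gets $H_2$, and the triple $23z$ gets $H_1$.
\item For $x \in X_i$, the triples $\{i,i+1,x\}$ and $\{i,i+2,x\}$ get $L_x$, and $\{i+1,i+2,x\}$ gets $H_i$.
\item For $x \to y$ and $j \in \{1,2,3\}$, the triple $jxy$ gets $L_x$ if $x \in X_j$, and $H_{j+1}$ otherwise.
\item The triples $(1zx,2zx,3zx)$ get $(H_3,H_3,H_2)$ if $x \in X_1$, $(H_3,H_3,H_1)$ if $x \in X_2$, and $(H_3,H_1,H_2)$ if $x \in X_3$.
\item A triple in $X$ with at least two vertices in some $X_j$ gets $H_{j+1}$. All other triples in $X+z$ get $H_1$.
\end{itemize}

We check that every 4-set has a repeated color, according to how many of the vertices $1,2,3$ it contains. If it contains all three, then $L_z$ or some $L_x$ is repeated. If it contains none, then its four triples use only the three colors $H_1,H_2,H_3$.

Suppose it contains exactly two of them, and first let its other vertices be $x \to y$ with $x \in X_i$. If $i$ is one of the two, then $L_x$ is repeated. Otherwise, $\{i+1,i+2,x\}$ and $\{i+2,x,y\}$ both have color $H_i$. If the other vertices are $z$ and $x$, then the following table lists two triples of the same color.
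$$
\begin{array}{c|ccc}
 & x \in X_1 & x \in X_2 & x \in X_3 \\ \hline
12zx & 1zx,\ 2zx & 1zx,\ 2zx & 1zx,\ 12x \\
13zx & 13z,\ 3zx & 13z,\ 13x & 13z,\ 3zx \\
23zx & 23z,\ 23x & 23z,\ 3zx & 23z,\ 2zx
\end{array}
$$

Finally, suppose the 4-set contains exactly one vertex $j \in \{1,2,3\}$. If it is $jzxy$, then either $jzx$ and $jzy$ have the same color, or one of them has color $H_1$, as does $zxy$. So let its other three vertices be in $X$. If they form a transitive triangle with source $x$, then the two triples containing $j$ and $x$ have the same color. If they form a cyclic triangle, then at least one of them lies outside $X_j$, and each such vertex $x$, with its out-neighbor $y$ in the triangle, gives a triple $jxy$ of color $H_{j+1}$. Either there are two such vertices, or the triangle itself has color $H_{j+1}$. So we have a Gallai coloring.

Now blow up each of $1,2,3$ to $N$ vertices and $z$ to $\frac{N+1}{2}$ vertices, for a total of $\frac{9N+1}{2}$ vertices. Before the blow-up, $H_i$ avoids the vertex $i$, the color $L_z$ covers only $1,2,3,z$, and $L_x$ covers only $1,2,3,x$ and the out-neighbors of $x$. So after the blow-up, each of these colors covers at most $\frac{7N+1}{2}$ vertices. Each new color covers at most $2N$ vertices. This proves the first assertion, and the second follows because $f_3$ is non-decreasing.
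\end{proof}

\begin{problem}
Determine $c_3$. In particular, is $c_3 > \frac12$?
\end{problem}

\end{document}
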